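\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\uk}{\underline{k}}
\newcommand{\ok}{\bar{k}}

\title{Interval Mechanisms for Committees:\\ A Proof by Filling Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
A principal consults a committee whose members are more inclined toward one of two
alternatives than she is. Kattwinkel and Winter (2024) showed that, in the Condorcet jury
model, she does best by choosing that alternative when its vote count lies in an interval.
Why an interval?

We give a short and elementary proof. Any gap in a voting rule can be partly filled in a way
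that changes nobody's payoff and makes exaggeration strictly less attractive. The argument
needs no duality and no extreme points. It applies to every optimal voting mechanism and
dispenses with two of the three original assumptions. We also show that the known threshold
for non-monotonicity is sharp.
\end{abstract}

\section{Introduction}
According to the Talmud, a court in which every judge votes for a death sentence must let the
accused go. \citet{kw} found an incentive rationale for rules of this kind. If jurors need
less evidence to convict than the lawmaker does, then the best of all mechanisms convicts on
an interval of vote counts, and the interval can stop short of unanimity. This paper gives a
simpler proof of their theorem.

Call conviction $A$ and acquittal $B$. Given a voting rule, let $F(p)$ be the probability of
$A$ when each juror independently votes for $A$ with probability $p$. Under truthful voting,
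$p$ takes a high value $p_\alpha$ if the defendant is guilty and a low value $p_\beta$ if he
is innocent. Payoffs depend only on the \textit{values} of $F$ at these two points.
Incentives depend only on its \textit{slopes} there, because the slope measures the influence
of a single vote. If the rule is not an interval rule, the slopes can be improved without
moving the values.

For a numerical example, take nine jurors with $p_\alpha=2/3$ and $p_\beta=1/3$. Suppose the
rule has a gap: it sometimes convicts after 5 votes and after 7 votes, yet sometimes acquits
after 6. Raise the probability of conviction after 6 votes by $15\varepsilon$, and lower it
after 5 and 7 votes by $4\varepsilon$ and $14\varepsilon$. This adds
\[
 252\,\varepsilon\, p^5(1-p)^2\,(3p-1)(2-3p)
\]
to $F(p)$. The added term vanishes at $1/3$ and $2/3$, so the innocent and the guilty are
convicted as often as before. But it is rising at $1/3$ and falling at $2/3$. An extra vote to
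convict now weighs more against the innocent and less against the guilty, and is therefore
less tempting. The lawmaker can spend this slack on moving toward her favorite rule.

The same exchange works for any gap and any parameters, so an optimal rule has no gaps. One
must still check that jurors with incriminating signals are willing to vote for conviction.
This comes down to $F'(p_\beta)\ge0$. For an interval rule $F$ is single-peaked, so a negative
slope at $p_\beta$ would mean that the innocent are convicted more often than the guilty. The
lawmaker would then do better by ignoring the jury.

These two observations prove Theorem \ref{th:ivm}. Theorem \ref{th:nonmon} then determines
when a monotone rule that responds to the votes can be optimal.

\section{Related Literature}
Strategic voting in the jury model was analyzed by \citet{asb} and \citet{fp}. \citet{chwe}
obtains non-monotone optimal procedures when agents have opposing biases. \citet{bqss} obtain
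an interval mechanism in the large-population limit of a different model, in which signals
are unconditionally independent.

The interval theorem is due to \citet[Theorem 5]{kw}, and theirs is the only earlier proof we
know. We keep their two opening moves, which are to symmetrize the mechanism and to drop one
incentive constraint. They go on to introduce a Lagrange multiplier, and they sign the
resulting virtual utility by counting, case by case, the intersections of an exponential with
a hyperbola. To restore the dropped constraint they locate the cutoffs, select an extreme
point with at most one randomized cutoff, and treat two cases with the help of a further
monotonicity lemma. The two observations above replace all of these steps.

Both observations have classical relatives. The exchange is a local version of a fact about
two-sided hypotheses in exponential families: among tests with given power at two parameter
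values, one that rejects on an interval has the most power between them and the least outside
\citep[Section 3.7]{lr}. That $F$ inherits single-peakedness from the rule is an instance of
variation diminishing \citep{karlin}. The link between slope and influence is the derivative
formula for Bernstein polynomials, familiar in probability as the Margulis--Russo formula. We
prove what we need directly. The only outside result we invoke is the revelation principle.

\section{Model}
The model is that of \citet{kw}, with $N$ in place of their $n+1$. A principal and $N\ge2$
agents face a choice between $A$ and $B$. The state is $\omega\in\{\alpha,\beta\}$, with prior
odds $q=\Pr(\alpha)/\Pr(\beta)\in(0,\infty)$. Alternative $B$ pays everyone zero. Alternative
$A$ pays the principal $V(\omega)$ and every agent $U(\omega)$, both positive in state $\alpha$
and negative in state $\beta$. The \textit{thresholds of doubt} are
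\[
 t_P=-V(\beta)/V(\alpha)>0,\qquad t_J=-U(\beta)/U(\alpha)>0 .
\]
Each agent privately sees a signal $a$ or $b$. Given $\omega$, the signals are independent and
equal $a$ with probability $p_\omega$, where $0<p_\beta<p_\alpha<1$. When $k$ of the signals
are $a$, the posterior odds of $\alpha$ are
\[
 L(k)=q\left(\frac{p_\alpha}{p_\beta}\right)^k\left(\frac{1-p_\alpha}{1-p_\beta}\right)^{N-k},
\]
which is strictly increasing in $k$.

\begin{assumption}\label{as:order}
The agents lean toward $A$ at least as much as the principal does: $t_J\le t_P$.
\end{assumption}
\begin{assumption}\label{as:regular}
Both thresholds lie strictly between $L(0)$ and $L(N)$, and neither equals any $L(k)$.
\end{assumption}

Assumption \ref{as:order} is maintained throughout. Assumption \ref{as:regular} combines
Kattwinkel and Winter's other two assumptions, and we use it only for Theorem \ref{th:nonmon}.
The principal can commit to any mechanism without transfers. A mechanism is \textit{optimal}
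if it has a Bayes--Nash equilibrium that gives her at least as much as any equilibrium of any
mechanism.

\section{Voting mechanisms}
A \textit{direct mechanism} maps reported signals to a probability of $A$. It is
\textit{incentive compatible} (IC) if truthful reporting is a Bayes--Nash equilibrium. The
revelation principle says that every equilibrium outcome of every mechanism is the truthful
outcome of an IC direct mechanism \citep{myerson}.

\begin{definition}
A voting mechanism is a function $x:\{0,\dots,N\}\to[0,1]$. It selects $A$ with probability
$x(k)$ when $k$ agents report $a$, or ``vote for $A$''.
\end{definition}

\begin{lemma}\label{la:voting}
Whatever payoff the principal obtains from an IC direct mechanism, she can also obtain from an
IC voting mechanism.
\end{lemma}

To a voting mechanism $x$ we attach the polynomial
\[
 F(p)=\sum_{k=0}^N\binom Nk p^k(1-p)^{N-k}x(k).
\]
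Appendix \ref{apx:problem} shows that the principal's problem is
\begin{align}
 \max_x\quad W(x)&:=qF(p_\alpha)-t_PF(p_\beta)\notag\\
 \text{s.t.}\quad G_a(x)&:=q\,p_\alpha F'(p_\alpha)-t_J\,p_\beta F'(p_\beta)\ge0,
 \label{eq:ICa}\tag{IC-a}\\
 G_b(x)&:=q(1-p_\alpha)F'(p_\alpha)-t_J(1-p_\beta)F'(p_\beta)\le0.
 \label{eq:ICb}\tag{IC-b}
\end{align}
Up to positive factors, $W$ is her expected payoff and $G_s$ is what an agent with signal $s$
gains by voting for $A$ rather than $B$. All three expressions are linear in $x$.

\section{First-best}
Call a voting mechanism \textit{first-best} if it maximizes $W$ when both constraints are
ignored. This means that $x(k)=0$ where $L(k)<t_P$ and $x(k)=1$ where $L(k)>t_P$. Under such a
rule, a truthful vote for $A$ matters only when the principal weakly prefers $A$, and then so
does the voter.

\begin{lemma}\label{la:firstbest}
A first-best mechanism satisfies \eqref{eq:ICa}.
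\end{lemma}

\section{Optimal mechanisms}
\begin{definition}
A voting mechanism $x$ is an interval mechanism if it is identically zero, or if it is positive
exactly on a set $\{\uk,\dots,\ok\}$ and equals $1$ for $\uk<k<\ok$.
\end{definition}

Equivalently, $x$ has no \textit{gap}, by which we mean a triple $i<j<l$ with $x(i)>0$,
$x(j)<1$ and $x(l)>0$. Lemma \ref{la:firstbest} suggests studying the relaxed problem
\begin{equation}\label{eq:R}\tag{R}
 \max_x\ W(x)\quad\text{s.t.}\quad G_b(x)\le0 .
\end{equation}

\begin{theorem}\label{th:ivm}
Some interval mechanism is optimal among all mechanisms. Moreover, the principal's problem and
\eqref{eq:R} have the same solutions, and each of them is an interval mechanism.
\end{theorem}

The proof, in Appendix \ref{apx:ivm}, follows the outline in the introduction. Unless
first-best is attained, \eqref{eq:ICb} binds at every solution of \eqref{eq:R}. Filling part
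of a gap would make it slack at no cost, so solutions have no gaps. A comparison with a
constant mechanism then yields \eqref{eq:ICa}.

When must the rule turn down at the top? Under Assumption \ref{as:regular}, let $k_J$ be the
least $k$ with $L(k)>t_J$. There is a \textit{conflict of interest} if $L(k_J)<t_P$.

\begin{definition}
A voting mechanism is monotone if it is nondecreasing, and responsive if it is not constant.
\end{definition}

\begin{theorem}\label{th:nonmon}
Suppose that Assumption \ref{as:regular} holds and that there is a conflict of interest. Let
$\bar t\in(L(k_J),L(N))$ be the number in \eqref{eq:tbar}, which does not depend on $t_P$. The
principal's problem has a responsive monotone solution if and only if $t_P\le\bar t$.
\end{theorem}

The ``only if'' part, including the value of $\bar t$, is due to \citet[Theorem 6 and its
proof]{kw}. The ``if'' part shows that their threshold cannot be lowered.

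\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{la:voting}}
Permute the reports uniformly at random before applying the given mechanism. The agents share
one utility function and their signals are exchangeable in each state. Hence each fixed
permutation preserves both incentive compatibility and the principal's payoff. By linearity so
does the average over permutations, and this average depends only on the number of
$a$-reports. \qed

\section{The principal's problem in terms of $F$}\label{apx:problem}
Under truthful voting, $A$ is selected in state $\omega$ with probability $F(p_\omega)$. The
principal's payoff is therefore $\Pr(\beta)V(\alpha)W(x)$. Differentiating $F$ and collecting
terms gives
\begin{equation}\label{eq:slope}
 F'(p)=N\sum_{k=0}^{N-1}\binom{N-1}{k}p^k(1-p)^{N-1-k}\,[x(k+1)-x(k)].
\end{equation}
So in state $\omega$, whatever his own signal, an agent who switches his vote from $B$ to $A$
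changes the probability of $A$ by $F'(p_\omega)/N$. After signal $s$ his expected gain is
\[
 \sum_\omega\Pr(\omega\mid s)\,U(\omega)\,\frac{F'(p_\omega)}N
 =\frac{\Pr(\beta)U(\alpha)}{N\Pr(s)}\;G_s(x).
\]
This gives \eqref{eq:ICa} and \eqref{eq:ICb}.

\begin{proof}[Proof of Lemma \ref{la:firstbest}]
Let $\pi(k)=\binom Nk p_\beta^k(1-p_\beta)^{N-k}$. By the definition of $L$ and
\eqref{eq:slope},
\[
 W(x)=\sum_{k=0}^N\pi(k)(L(k)-t_P)x(k),\qquad
 G_a(x)=\sum_{k=1}^N k\pi(k)(L(k)-t_J)[x(k)-x(k-1)].
\]
A first-best $x$ is nondecreasing, and $x(k)>x(k-1)$ requires $L(k)\ge t_P\ge t_J$. Thus no
term of $G_a(x)$ is negative.
\end{proof}

\section{Proof of Theorem \ref{th:ivm}}\label{apx:ivm}
The feasible set of \eqref{eq:R} is compact and contains the constant mechanisms, so
\eqref{eq:R} has a solution. It suffices to show that every solution $x$ is an interval
mechanism satisfying \eqref{eq:ICa}. The two problems then have the same value and the same
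solutions, and by Lemma \ref{la:voting} these are optimal among all mechanisms.

If $x$ is first-best, it is an interval mechanism and Lemma \ref{la:firstbest} applies. Suppose
it is not. Then \eqref{eq:ICb} binds at every solution of \eqref{eq:R}, since otherwise mixing
in a little of a first-best mechanism would be feasible and would raise $W$. Write
$z=p/(1-p)$ and $z_\omega=p_\omega/(1-p_\omega)$, so that $z_\beta<z_\alpha$.

\medskip\noindent\textit{Step 1: $x$ is an interval mechanism.}

Suppose $i<j<l$ is a gap, and let
\[
 h(z)=1-\theta\,(z/z_\beta)^{i-j}-(1-\theta)\,(z/z_\beta)^{l-j}.
\]
Then $h(z_\beta)=0$. Since $h(z_\alpha)$ is negative for $\theta=0$ and positive for
$\theta=1$, we can fix $\theta\in(0,1)$ with $h(z_\alpha)=0$. As a function of $\log z$, $h$ is
strictly concave, so its slope is positive at the first of these zeros and negative at the
second. Hence
\[
 H(p):=p^j(1-p)^{N-j}h(z)\quad\text{satisfies}\quad
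 H(p_\beta)=H(p_\alpha)=0,\quad H'(p_\beta)>0>H'(p_\alpha).
\]
Multiplying out, $H(p)$ is $p^j(1-p)^{N-j}$ minus positive multiples of $p^i(1-p)^{N-i}$ and
$p^l(1-p)^{N-l}$. Replacing $F$ by $F+\varepsilon H$ thus amounts to raising $x(j)$ and lowering
$x(i)$ and $x(l)$, which the gap permits for small $\varepsilon>0$. The change leaves $W$ fixed
and strictly lowers $G_b$. We obtain a solution of \eqref{eq:R} at which \eqref{eq:ICb} is
slack, a contradiction.

\medskip\noindent\textit{Step 2: $x$ satisfies \eqref{eq:ICa}.}

By Step 1, $x$ is nondecreasing up to some $m$ and nonincreasing from $m$ on. By
\eqref{eq:slope}, for $p\in(0,1)$ the slope $F'(p)$ has the sign of
\[
 \sum_{k=0}^{N-1}\binom{N-1}{k}[x(k+1)-x(k)]\,z^{k-m}.
\]
The bracket is nonnegative for $k<m$ and nonpositive for $k\ge m$, so every term is
nonincreasing in $z$. If $F'(p_\beta)<0$, then $F'<0$ on all of $[p_\beta,p_\alpha]$, and so
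$F(p_\alpha)<F(p_\beta)$. The constant mechanism with value $F(p_\beta)$ would then yield a
higher $W$ than $x$, a contradiction. Hence $F'(p_\beta)\ge0$. Since $G_b(x)=0$,
\[
 G_a(x)=G_a(x)-z_\alpha G_b(x)=t_J(1-p_\beta)(z_\alpha-z_\beta)F'(p_\beta)\ge0 .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{th:nonmon}}\label{apx:nonmon}
The function $\phi$ below is Kattwinkel and Winter's virtual utility, and the perturbation in
Case 1 is theirs. Computing $F'$ once by \eqref{eq:slope} and once term by term gives
\begin{equation}\label{eq:Gb}
 G_b(x)=\sum_{k=0}^{N-1}(N-k)\pi(k)(L(k)-t_J)[x(k+1)-x(k)]=-N\sum_{k=0}^N\pi(k)g(k)x(k),
\end{equation}
where
\[
 g(k)=\Big(1-\frac{k}{Np_\alpha}\Big)L(k)-\Big(1-\frac{k}{Np_\beta}\Big)t_J .
\]
The hypotheses imply $1\le k_J\le N-1$. Comparing the coefficients of $x(k_J)$, and those of
$x(N)$, in the two sums shows that $g(k_J)>0>g(N)$. Therefore
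\begin{equation}\label{eq:tbar}
 \bar t:=\frac{g(k_J)L(N)-g(N)L(k_J)}{g(k_J)-g(N)}
\end{equation}
lies strictly between $L(k_J)$ and $L(N)$. Put $\mu=(t_P-L(k_J))/g(k_J)>0$ and
$\phi(k)=L(k)-t_P+\mu g(k)$. Then $\phi(k_J)=0$, and $\phi(N)$ has the sign of $\bar t-t_P$
because $g(k_J)\phi(N)=(g(k_J)-g(N))(\bar t-t_P)$. For every voting mechanism $x$,
\begin{equation}\label{eq:phi}
 W(x)-\frac\mu N\,G_b(x)=\sum_{k=0}^N\pi(k)\phi(k)x(k).
\end{equation}
By Theorem \ref{th:ivm} we may work with \eqref{eq:R}.

\medskip\noindent\textit{Case 1: $t_P>\bar t$.}

Let $x$ be responsive, monotone and feasible in \eqref{eq:R}. Then $x(N)>0$. Also $x(k_J)>0$,
for otherwise $x(k+1)>x(k)$ only at $k\ge k_J$, and the first sum in \eqref{eq:Gb} is positive.
Since $g(k_J)>0>g(N)$, we can lower both $x(k_J)$ and $x(N)$ slightly while keeping $G_b$ fixed.
Since $\phi(k_J)=0>\phi(N)$, this raises $W$ by \eqref{eq:phi}. So $x$ is not a solution.

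\medskip\noindent\textit{Case 2: $t_P\le\bar t$.}

Let $\hat x$ equal $0$ below $k_J$ and $1$ above $k_J$. By \eqref{eq:Gb}, $G_b(\hat x)$ is
positive if $\hat x(k_J)=0$ and negative if $\hat x(k_J)=1$. Choose $\hat x(k_J)\in(0,1)$ so
that $G_b(\hat x)=0$.

Since $k$ is an increasing affine function of $\log L(k)$, we can write $\phi$ as an affine
function of $L$ plus positive multiples of $-L\log L$ and $\log L$. Thus $\phi$ is concave in
$L$. As $\phi(k_J)=0\le\phi(N)$, it is nonpositive below $k_J$ and nonnegative from $k_J$ to
$N$. So $\hat x$ maximizes the right side of \eqref{eq:phi}, and every $x$ feasible in
\eqref{eq:R} satisfies
\[
 W(x)\le\sum_{k=0}^N\pi(k)\phi(k)x(k)\le\sum_{k=0}^N\pi(k)\phi(k)\hat x(k)=W(\hat x).
\]
Hence $\hat x$ is a responsive monotone solution. \qed

\begin{thebibliography}{9}

\bibitem[Austen-Smith and Banks(1996)]{asb}
Austen-Smith, D. and J.~S. Banks (1996). Information aggregation, rationality, and the
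Condorcet jury theorem. \textit{American Political Science Review} 90, 34--45.

\bibitem[Best et~al.(2025)]{bqss}
Best, J., D. Quigley, M. Saeedi, and A. Shourideh (2025). Divide and confer: Aggregating
information without verification. arXiv:2507.17609.

\bibitem[Chwe(2010)]{chwe}
Chwe, M. S.-Y. (2010). Anonymous procedures for Condorcet's model: Robustness,
nonmonotonicity, and optimality. \textit{Quarterly Journal of Political Science} 5, 45--70.

\bibitem[Feddersen and Pesendorfer(1998)]{fp}
Feddersen, T. and W. Pesendorfer (1998). Convicting the innocent: The inferiority of unanimous
jury verdicts under strategic voting. \textit{American Political Science Review} 92, 23--35.

\bibitem[Karlin(1968)]{karlin}
Karlin, S. (1968). \textit{Total Positivity}, Vol.~I. Stanford University Press.

\bibitem[Kattwinkel and Winter(2024)]{kw}
Kattwinkel, D. and A. Winter (2024). Optimal decision mechanisms for committees: Acquitting
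the guilty. arXiv:2407.07293.

\bibitem[Lehmann and Romano(2005)]{lr}
Lehmann, E.~L. and J.~P. Romano (2005). \textit{Testing Statistical Hypotheses}, 3rd ed.
Springer.

\bibitem[Myerson(1979)]{myerson}
Myerson, R.~B. (1979). Incentive compatibility and the bargaining problem.
\textit{Econometrica} 47, 61--73.

\end{thebibliography}

\end{document}
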